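\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
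\newcommand{\kb}{\bar{k}}

\begin{document}
\title{\textbf{A direct proof of rigidity for automorphisms of semistable decorated $G$-bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of a rigidity theorem of Fernandez Herrero: in a stack of decorated $G$-bundles that has an adequate moduli space, restricting automorphisms to one fiber of the bundle has a finite kernel with unipotent geometric points. The proof works over any field. It rests on the definition of adequacy, Krull's intersection theorem, and the fact that a nonzero polynomial over a domain has finitely many roots. It needs no degeneration, no semicontinuity and no theory of reductive groups. As an application, we show that the kernel is trivial in every characteristic when the moduli space is good.
\end{abstract}

\section{Introduction}

Fix a field $k$, a reductive group $G$ over $k$, and a projective $k$-scheme $X$ that is geometrically connected and geometrically reduced. A decorated $G$-bundle on $X$ is a $G$-bundle with some extra structure, such as a Higgs field or a parabolic structure (see \cite{Sch08}). A moduli problem for such objects is an algebraic stack $\cM$, quasiseparated and of finite type over $k$, with a representable morphism $\varphi: \cM \to \Bun_G(X)$ that forgets the decoration. Semistability enters through the assumption that $\cM$ has an adequate moduli space \cite{Alp14}.

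An automorphism of a point $p \in \cM(k)$ acts on the bundle $\varphi(p)$, and hence on its fiber over any $x \in X(k)$. Fernandez Herrero \cite[Thm.~3.1]{FH22} showed that this one fiber almost determines the automorphism. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm*}[= Theorem \ref{thm: main}]
In this situation the homomorphism $\res_x: \Aut(p) \to \Aut(\varphi(p)|_x)$ has finite kernel, and every geometric point of the kernel is unipotent. If $\mathrm{char}(k)=0$, then $\res_x$ is a closed immersion.
\end{thm*}

The proof in \cite{FH22}, which is the only one we know of in this generality, has two parts. Unipotence is deduced from Steinberg's description of the unipotent elements of $G$ by class functions. For finiteness, $p$ is degenerated to a closed point of $\cM$, and semicontinuity of the fiber dimension of group schemes reduces the question to that point. There it is settled by three results of \cite{Alp14}: stabilizers of closed points are geometrically reductive, Matsushima's theorem, and smooth affine geometrically reductive groups are reductive. The unipotence statement also appears in \cite[\S4]{JY24}. For semistable $G$-bundles and Higgs bundles on a curve, in characteristic zero or large enough, the Lie algebra of the kernel can instead be controlled by a slope argument, which relies on semistability of the adjoint bundle (see \cite[Ex.~4.2]{FH22} and \cite[\S4.5]{FHZ23}).

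We use none of these results. We leave $p$ fixed and thicken $x$. The restriction of the universal vector bundle to an infinitesimal neighborhood of $x$ is an iterated extension, on $\cM$, of copies of its restriction to $x$. Thus a subgroup of the kernel for which acting trivially is inherited by extensions acts trivially near $x$, and then on all of $X$ by connectedness (Lemma \ref{lemma: spreading}). Smooth connected subgroups have this property by a single application of the definition of adequacy (Lemma \ref{lemma: connected}), and this gives finiteness. Finite cyclic subgroups of order invertible in $k$ have it for trivial reasons, and this gives unipotence.

Both lemmas adapt classical ideas. The first is modeled on the proof that a linearly reductive group acting faithfully on an irreducible variety acts faithfully on the tangent space at a fixed point (see \cite[Lemma~7.4.3]{FK18}, and \cite[Prop.~3.1.6]{Bri15} for a related use of infinitesimal neighborhoods). The second is a version for stacks of the usual argument that $\mathbb{G}_a$ is not geometrically reductive, by means of a monic invariant polynomial (cf.\ \cite{Nag64, NM64}). What we add is the observation that these arguments can be run with vector bundles on $\cM$ in place of representations. They then apply directly at $p$, even though $\Aut(p)$ need not be reductive.

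After the proof, we illustrate it with an example showing that the kernel can be arbitrarily large (Example \ref{example: sharp}). We then show that the kernel is trivial in any characteristic if the moduli space is good (Proposition \ref{prop: good}).

\section{Notation and setup}

We keep $k$, $G$, $X$ and $\varphi: \cM \to \Bun_G(X)$ as in the introduction, and fix an algebraic closure $\kb$ of $k$. An algebraic group is a group scheme of finite type over a field. The following textbook facts will be used freely (see \cite{Mil17}).
\begin{itemize}
\item An affine algebraic group has a faithful finite-dimensional representation.
\item For an algebraic group $K$ over $\kb$, the reduced neutral component $K^0_{\mathrm{red}}$ is a smooth connected closed subgroup of the same dimension as $K$.
\item Algebraic groups in characteristic $0$ are reduced.
\item A homomorphism of algebraic groups with trivial kernel is a closed immersion.
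\end{itemize}
We also need Krull's intersection theorem: in a Noetherian local ring, the powers of the maximal ideal intersect in $0$.

Let $p \in \cM(k)$. The group $\Aut(\varphi(p))$ is an affine algebraic group, since $\Bun_G(X)$ is locally of finite type with affine diagonal \cite[Thm.~1.2]{HR19}. As $\varphi$ is representable, $\Aut(p)$ is a closed subgroup of it. Choose a faithful representation of $G$. Applied to the $G$-bundle on $X \times \cM$ classified by $\varphi$, it yields a vector bundle $\cV$ on $X \times \cM$. Let $V$ be the pullback of $\cV$ to $X$ along $p$. Then $\Aut(p)$ acts faithfully on $V$, and for $x \in X(k)$ the kernel of $\res_x$ is the kernel of the action on $V|_x$.

For a quasicoherent sheaf $\cW$ on $\cM$, we write $\cW_p = p^*\cW \otimes_k \kb$ for its geometric fiber at $p$. This is a representation of $\Aut(p)_{\kb}$.

\begin{defn}[\cite{Alp14}] \label{defn: adequate}
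A quasicompact and quasiseparated morphism $\phi: \cM \to M$ to an algebraic space is an adequate moduli space if:
\begin{enumerate}[(1)]
\item for each affine scheme $U$ \'etale over $M$ and each surjection $\mathcal{A} \to \mathcal{B}$ of quasicoherent $\cO_{\cM}$-algebras, every section of $\mathcal{B}$ over $\cM_U = \cM \times_M U$ has a positive power that lifts to a section of $\mathcal{A}$ over $\cM_U$;
\item $\cO_M \to \phi_*\cO_{\cM}$ is an isomorphism.
\end{enumerate}
\end{defn}

Given such a $\phi$, we fix an affine scheme $U$ \'etale over $M$ and a point $u \in U(\kb)$ above $\phi(p)$. Since $U$ and $M$ are algebraic spaces, the $\kb$-point $(p,u)$ of $\cM_U$ has automorphism group $\Aut(p)_{\kb}$. Hence the value at $(p,u)$ of a section of $\cW$ over $\cM_U$ is an \emph{invariant} vector of $\cW_p$.

\section{The main theorem}

\begin{thm} \label{thm: main}
Let $k$ be a field, $G$ a reductive $k$-group, and $X$ a geometrically connected, geometrically reduced projective $k$-scheme. Let $\varphi: \cM \to \Bun_G(X)$ be a representable morphism from a quasiseparated algebraic stack of finite type over $k$ that has an adequate moduli space. For $p \in \cM(k)$ and $x \in X(k)$, set
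\[ K_x = \ker\big(\res_x: \Aut(p) \to \Aut(\varphi(p)|_x)\big). \]
Then $K_x$ is finite over $k$ and its geometric points are unipotent. If $\mathrm{char}(k) = 0$, then $\res_x$ is a closed immersion.
\end{thm}

Put $K = (K_x)_{\kb}$. We consider the following condition on a closed subgroup scheme $H \subset K$.
\begin{itemize}
\item[$(*)$] For every exact sequence $0 \to \cW' \to \cW \to \cW'' \to 0$ of vector bundles on $\cM$, if $H$ acts trivially on $\cW'_p$ and on $\cW''_p$, then it acts trivially on $\cW_p$.
\end{itemize}

\begin{lemma} \label{lemma: spreading}
A closed subgroup scheme $H \subset K$ that satisfies $(*)$ is trivial.
\end{lemma}

\begin{proof}
Write $H = \Spec B$. The action of $H$ is given by an automorphism $h$ of $V \otimes_k B$. Expand $h - 1 = \sum_i a_i \otimes b_i$, where $(b_i)$ is a $k$-basis of $B$ and $a_i \in \mathrm{End}(V)$. Let $\cI \subset \cO_X$ be the ideal locally generated by the matrix entries of the $a_i$, and let $Z \subset X$ be its zero locus. We have $x \in Z$, because $H \subset K$. Since the action on $V$ is faithful, it is enough to show that $\cI = 0$.

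Let $y \in Z$ be a closed point with ideal sheaf $\fm \subset \cO_X$, and let $\pi: X \times \cM \to \cM$ be the projection. For $n \geq 1$ set
\[ \cJ_n = \pi_*(\cV/\fm^n\cV). \]
This is the direct image of a vector bundle under the finite locally free morphism $\Spec(\cO_X/\fm^n) \times \cM \to \cM$. So it is a vector bundle on $\cM$, with fiber $(\cJ_n)_p = (V/\fm^nV) \otimes_k \kb$. In particular, $H$ acts trivially on $(\cJ_n)_p$ if and only if $\cI \subset \fm^n$. The sheaf $\fm^n/\fm^{n+1}$ is a sum of finitely many copies of $\cO_X/\fm$, say $d_n$. As $\cV$ is flat over $X$ and finite direct images are exact, we obtain exact sequences
\[ 0 \to \cJ_1^{\oplus d_n} \to \cJ_{n+1} \to \cJ_n \to 0. \]

Since $y \in Z$, the group $H$ acts trivially on $(\cJ_1)_p$. By $(*)$ and induction, it acts trivially on every $(\cJ_n)_p$. Thus $\cI \subset \fm^n$ for all $n$, and Krull's theorem gives $\cI_y = 0$.

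The closed subsets $Z$ and $\mathrm{Supp}(\cI)$ cover $X$. We have just seen that they have no closed point in common, so they are disjoint. As $X$ is connected and $Z \neq \emptyset$, we get $\cI = 0$.
\end{proof}

\begin{lemma} \label{lemma: connected}
Every smooth connected closed subgroup $H \subset K$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Take a sequence as in $(*)$, with surjection $\beta: \cW \to \cW''$, such that $H$ acts trivially on $\cW'_p$ and $\cW''_p$. Choose a linear splitting $\sigma: \cW''_p \to \cW_p$. For $g \in H(\kb)$ put
\[ c_g = g\circ\sigma - \sigma \ \in\ L := \mathrm{Hom}(\cW''_p, \cW'_p). \]
Then $g$ acts trivially on $\cW_p$ exactly when $c_g = 0$. Now $g \mapsto c_g$ is a morphism from a connected reduced scheme, and it vanishes at the identity. So it suffices to show that it takes finitely many values.

Let $\cF \subset \sHom(\cW'',\cW) \oplus \cO_{\cM}$ be the sheaf of pairs $(f,\lambda)$ with $\beta \circ f = \lambda \cdot \mathrm{id}$. Since $\beta$ splits locally, the map $(f,\lambda) \mapsto \lambda$ gives an exact sequence
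\[ 0 \to \sHom(\cW'',\cW') \to \cF \to \cO_{\cM} \to 0, \]
and hence a surjection of algebras $\Sym \cF \to \Sym \cO_{\cM} = \cO_{\cM}[t]$. By Definition \ref{defn: adequate}(1), some $t^N$ with $N>0$ lifts to a section of $\Sym\cF$ over $\cM_U$. The value of this section at $(p,u)$ is an invariant element $P \in \Sym \cF_p$ that maps to $t^N \in \kb[t]$.

With $e = (\sigma,1)$ we have $\cF_p = L \oplus \kb e$. So $\Sym\cF_p = R[e]$ is a polynomial ring over the domain $R = \Sym L$. The polynomial $P = P(e)$ does not lie in $R$, because $R$ maps to the constants in $\kb[t]$. An element $g \in H(\kb)$ fixes $R$ pointwise and sends $e$ to $e + c_g$, so $P(e+c_g) = P(e)$. Setting $e = 0$ gives
\[ P(c_g) = P(0). \]
Thus every $c_g$ is one of the finitely many roots in $R$ of the nonzero polynomial $P(e) - P(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemmas \ref{lemma: spreading} and \ref{lemma: connected}, the group $K^0_{\mathrm{red}}$ is trivial. Hence $K_x$ has dimension $0$, that is, it is finite.

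Suppose that the order $m$ of $g \in K(\kb)$ is invertible in $k$. Then the subgroup generated by $g$ satisfies $(*)$. Indeed, if $g$ acts trivially on $\cW'_p$ and $\cW''_p$, then it acts on $\cW_p$ as $1+\nu$ with $\nu^2 = 0$, and $1 = (1+\nu)^m = 1 + m\nu$ forces $\nu = 0$. So $g = 1$ by Lemma \ref{lemma: spreading}.

If $\mathrm{char}(k) = \ell > 0$, it follows that every element of the finite group $K(\kb)$ has order a power of $\ell$, and is therefore unipotent. If $\mathrm{char}(k) = 0$, it follows that $K(\kb) = \{1\}$. In that case $K$ is reduced, so it is trivial and $\res_x$ is a closed immersion.
\end{proof}

\begin{remark}
The proof does not use that $G$ is reductive or that $X$ is reduced, and projectivity served only to make $\Aut(p)$ affine. It applies to any vector bundle $\cV$ on $X \times \cM$, provided that $X$ is connected and of finite type over $k$, the stack $\cM$ satisfies Definition \ref{defn: adequate}(1), and $\Aut(p)$ is an affine algebraic group acting faithfully on $V$. The degeneration argument extends in a different direction, which we do not recover: it allows one to replace the moduli space by the assumption that closed points have reductive stabilizers \cite[Rem.~3.2]{FH22}.
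\end{remark}

\section{An example over a curve}

The polynomial $P$ can have many roots, and they can all come from elements of the kernel. To see this we use the unstable bundle of \cite[Ex.~4.1(3)]{FH22}.

\begin{example} \label{example: sharp}
Let $k$ be algebraically closed of characteristic $\ell>0$, let $C$ be a smooth connected projective curve, and let $x \in C(k)$. Let $s$ be the canonical section of $\cO_C(x)$. For a power $q$ of $\ell$, the additive group $H = \mathbb{F}_q \subset k$ acts faithfully on $V = \cO_C(x) \oplus \cO_C$ by
\[ a \mapsto \begin{bmatrix} 1 & as \\ 0 & 1 \end{bmatrix}. \]
This defines a representable morphism $\cM = BH \to \Bun_{\GL_2}(C)$. The morphism $BH \to \Spec k$ is an adequate moduli space: if $\tilde b$ lifts an invariant element $b$ along a surjection of algebras with $H$-action, then the product of the $H$-translates of $\tilde b$ is an invariant lift of $b^q$. Since $s$ vanishes at $x$, we have $K_x = H$. So there is no bound on the order of $K_x$ in terms of $G$ and $X$.

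For the sequence $0 \to \cJ_1 \to \cJ_2 \to \cJ_1 \to 0$ at $x$, the notation of Lemma \ref{lemma: connected} gives $c_a = ac$ for a fixed $c \in L$. Here $c \neq 0$ because the zero of $s$ is simple. One can take
\[ P(e) = \prod_{a \in \mathbb{F}_q}(e + ac) = e^q - c^{q-1}e, \]
whose roots are exactly the $c_a$.
\end{example}

\section{An application}

The moduli space $\phi: \cM \to M$ is called good if $\phi_*$ is exact on quasicoherent sheaves \cite{Alp13}. In this case Lemma \ref{lemma: spreading} suffices by itself, and gives a stronger conclusion. In characteristic $0$, part (2) below is contained in \cite[Prop.~5.4]{FH22}. We deduce it from part (1) in the same way, by framing as in \cite[\S9]{Sim94}.

\begin{prop} \label{prop: good}
In the setting of Theorem \ref{thm: main}, with $k$ of any characteristic, assume that the moduli space $\phi: \cM \to M$ is good. Let $x \in X(k)$.
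\begin{enumerate}[(1)]
\item For every $p \in \cM(k)$, the homomorphism $\res_x$ is a closed immersion.
\item We have $\cM \cong [Y/G]$ for an algebraic space $Y$ with an action of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $U$ is affine, the functor $\Gamma(\cM_U,-) = \Gamma(U,\phi_*(-))$ is exact on quasicoherent $\cO_{\cM}$-modules. Given a sequence as in $(*)$, the identity of $\cW''$ therefore lifts to a section of $\sHom(\cW'',\cW)$ over $\cM_U$. Its value at $(p,u)$ gives an isomorphism of representations $\cW_p \cong \cW'_p \oplus \cW''_p$. So $K$ itself satisfies $(*)$, and it is trivial by Lemma \ref{lemma: spreading}.

(2) Let $Y \to \cM$ be the restriction to $x \times \cM$ of the $G$-bundle classified by $\varphi$, so that $\cM \cong [Y/G]$. The automorphism group of a geometric point of $Y$ is the kernel of $\res_x$ for its image in $\cM$. Good moduli spaces are preserved by base change \cite[Prop.~4.7]{Alp13}, so (1) applies over every extension of $k$ and this kernel is trivial. The inertia morphism $I_Y \to Y$ is thus of finite type with trivial geometric fibers, and hence a monomorphism. It has a section, so it is an isomorphism. Therefore $Y$ is an algebraic space.
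\end{proof}

\end{document}
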